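\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bk}{\Bbbk}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\Iw}{\mathrm{I}}
\newcommand{\Iwu}{\mathrm{I}_{\mathrm{u}}}
\newcommand{\LG}{\mathrm{L}G}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\tFl}{\widetilde{\mathrm{Fl}}}
\newcommand{\Wf}{W_{\mathrm{f}}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\RepI}{\mathsf{Rep}(\mathbb{I}^\wedge_\Sigma)}
\newcommand{\RepO}{\mathsf{Rep}_0(\mathbb{I}_\Sigma)}
\newcommand{\SRep}{\mathsf{SRep}(\mathbb{I}^\wedge_\Sigma)}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\Zu}{\mathrm{Z}(\mathsf{u})}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\scF}{\mathscr{F}}
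\newcommand{\scG}{\mathscr{G}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\scT}{\mathscr{T}}
\newcommand{\scW}{\mathscr{W}}
\newcommand{\scZ}{\mathscr{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\AS}{\mathscr{L}_{\mathrm{AS}}}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Affine tilting sheaves and the regular centralizer]{Affine tilting sheaves and the regular centralizer: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Bezrukavnikov and Riche which describes free-monodromic tilting perverse sheaves on an affine flag variety, with coefficients of characteristic $\ell>0$, as Soergel representations of the regular centralizer of the dual group. Both categories are embedded in the category of bimodules equipped with an automorphism. The argument needs no central sheaves and no lower bound on $\ell$. The description of the monodromic regular quotient, from which the theorem was first derived, is then obtained as a consequence.
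\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Presentation}

In~\cite{br2}, Bezrukavnikov and Riche give a Soergel-type description of modular tilting sheaves on affine flag varieties. They start from the description of the equivariant regular quotient in~\cite{brr}, deform it with the help of central sheaves into a description of the monodromic regular quotient, and finally recover tilting sheaves by a limit procedure. Here we proceed in the opposite direction. Tilting sheaves are described first, in Sections~\ref{sec:rep}--\ref{sec:tilt}, and both regular quotients are deduced from them.

\subsection{Categories of perverse sheaves}

Let $G$ be a connected reductive group over an algebraically closed field $\F$ of characteristic $p>0$, with a Borel subgroup $B$ and a maximal torus $T \subset B$. Let $\Iw$ be the corresponding Iwahori subgroup of the loop group $\LG=G(\!(z)\!)$, let $\Iwu$ be its pro-unipotent radical, and consider the $T$-torsor
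\[
\pi : \tFl=\LG/\Iwu \to \Fl=\LG/\Iw.
\]
Sheaves are \'etale, with coefficients in an algebraic closure $\bk$ of $\F_\ell$, where $\ell \neq p$. We assume throughout that:
\begin{enumerate}
\item[(A1)] $X^*(T)$ modulo the root lattice is free;
\item[(A2)] $X_*(T)$ modulo the coroot lattice has no $\ell$-torsion.
\end{enumerate}

Let $\sfD_{\Iw,\Iw}$ and $\sfD_{\Iwu,\Iw}$ be the $\Iw$- and $\Iwu$-equivariant derived categories of $\Fl$. Let $\sfD=\sfD_{\Iwu,\Iwu}$ be the triangulated category of complexes on $\tFl$ generated by $\pi^*\sfD_{\Iwu,\Iw}$, and let $\sfD^\wedge$ be its free-monodromic completion, with convolution product $\star$. The perverse hearts are denoted $\sfP_{\Iw,\Iw}$, $\sfP_{\Iwu,\Iw}$, $\sfP$ and $\sfP^\wedge$, and $\sfT^\wedge \subset \sfP^\wedge$ is the monoidal category of tilting objects.

Let $W$ be the extended affine Weyl group, $S$ its set of simple reflections and $\Omega$ its subgroup of elements of length $0$. Each $w \in W$ labels a simple object $\IC_w$ of $\sfP_{\Iw,\Iw}$, and standard, costandard and indecomposable tilting objects $\Delta_w$, $\nabla_w$, $\scT_w$ of $\sfP^\wedge$. The \emph{regular quotients} $\sfP^0_{\Iw,\Iw}$ and $\sfP^0$ are the Serre quotients of $\sfP_{\Iw,\Iw}$ and $\sfP$ by the simple objects with label outside $\Omega$. They are monoidal (the second one without unit) for perverse $\cH^0$ of convolution.

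\subsection{Soergel representations}

Let $G^\vee \supset T^\vee$ be the dual group over $\bk$, and $\Wf$ the finite Weyl group. Fix a Steinberg section $\Sigma \subset G^\vee$. This is a smooth closed subscheme consisting of regular elements, which the adjoint quotient $\chi : G^\vee \to T^\vee/\Wf$ maps isomorphically onto $T^\vee/\Wf$. Let $\su \in \Sigma$ be its unipotent element and $\Zu$ the centralizer of $\su$.

Let $R$ and $A$ be the completed local rings of $T^\vee$ and $T^\vee/\Wf$ at the identity. The section $\Sigma$ defines a point $\sigma \in G^\vee(A)$, whose centralizer is a group scheme $J$ over $A$. In the notation of~\cite{br2}, $\mathbb{I}^\wedge_\Sigma$ is the base change of $J$ to $R \otimes_A R$. Thus $\RepI$ is the category of finitely generated $R \otimes_A R$-modules with a linear action of $J$, with product $\otimes_R$, and $\RepO$ is its subcategory of finite-dimensional objects. The category $\SRep$ is generated, under products, sums and summands, by certain objects $\scB_s$ ($s \in S$) and $\scM_\omega$ ($\omega \in \Omega$) whose definition is recalled in~\S\ref{ss:J}.

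\subsection{Description of tilting perverse sheaves}

The main result is the following.

\begin{thm}
\label{thm:tilt}
There is an equivalence of additive monoidal categories
\[
\sfT^\wedge \simto \SRep
\]
which sends $\scT_s$ to $\scB_s$ for $s \in S$, and $\Delta_\omega$ to $\scM_\omega$ for $\omega \in \Omega$.
\end{thm}

This is~\cite[Theorem~1.5]{br2}, without the bounds on $\ell$ imposed there. The proof compares both sides with the category $\sfB$ of $R$-bimodules equipped with an automorphism. A representation of $J$ gives an object of $\sfB$ through the action of $\sigma \in J(A)$. Nothing is lost on torsion-free modules, because the powers of $\sigma$ are generically dense in $J$. A tilting sheaf acts on a Whittaker category equivalent to that of finite-dimensional $R$-modules, so it gives a bimodule, and loop rotation supplies the automorphism. This second functor is monoidal by construction. Its full faithfulness follows formally from the invertibility of standard objects.

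\subsection{The regular quotients}

The equivalence of Theorem~\ref{thm:tilt} extends to a cohomological functor $\Phi : \sfD^\wedge \to \RepI$.

\begin{thm}
\label{thm:quot}
The functor $\Phi$ induces an equivalence of abelian monoidal categories $\sfP^0 \simto \RepO$, which restricts to a monoidal equivalence $\Psi : \sfP^0_{\Iw,\Iw} \simto \Rep(\Zu)$.
\end{thm}

Let $\scZ : \Rep(G^\vee) \to \sfP_{\Iw,\Iw}$ be Gaitsgory's central functor and $\scZ^\wedge$ its free-monodromic version. Suppose that $\ell$ exceeds $1$, $n$, $2$, $2$, $3$, $19$, $31$, $3$, $3$ for each factor of $G$ of type $\mathbf{A}_n$, $\mathbf{B}_n$, $\mathbf{C}_n$, $\mathbf{D}_n$, $\mathbf{E}_6$, $\mathbf{E}_7$, $\mathbf{E}_8$, $\mathbf{F}_4$, $\mathbf{G}_2$ respectively. Then~\cite[Theorem~5.4]{brr} provides a monoidal equivalence $\Phi_{\Iw,\Iw} : \sfP^0_{\Iw,\Iw} \simto \Rep(\Zu)$, and a monoidal isomorphism from $\Phi_{\Iw,\Iw} \circ \scZ$ to the restriction functor which takes monodromy to the action of $\su$. Let $w_\circ \in \Wf$ be the longest element.

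\begin{thm}
\label{thm:central}
Under these bounds, the monoidal structure of $\Phi$ can be normalized so that $\Psi \cong \Phi_{\Iw,\Iw}$ as monoidal functors. Moreover, for any $V \in \Rep(G^\vee)$ we have
\[
\Phi(\scZ^\wedge(V) \star \scT_{w_\circ}) \cong V \otimes_\bk (R \otimes_A R).
\]
\end{thm}

\begin{rmk}
\begin{enumerate}
\item Theorems~\ref{thm:quot} and~\ref{thm:central} give~\cite[Theorem~1.3]{br2}. With Proposition~\ref{prop:finite}, they also give the additional properties listed in~\cite[Theorems~10.1 and~11.2]{br2}.
\item The proofs of Theorems~\ref{thm:tilt} and~\ref{thm:quot} rest on the general formalism of completed categories from~\cite{by,br1}. They do not use the geometric Satake equivalence, central sheaves, the equivalence of~\cite{brr}, or any earlier Soergel-type equivalence, even for the finite flag variety. Theorem~\ref{thm:central} is a statement about $\scZ^\wedge$ and $\Phi_{\Iw,\Iw}$, and we take the construction of these two functors as given; see~\S\ref{ss:Z}.
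\end{enumerate}
\end{rmk}

\subsection{Relation with earlier work}

The idea of making a Soergel functor monoidal through an action on Whittaker sheaves is due to Bezrukavnikov and Yun~\cite{by}. The Whittaker category we use lives on the moduli stack studied by Heinloth, Ng\^o and Yun~\cite{hny}. The closest earlier work is that of Dhillon, Li, Yun and Zhu~\cite{dlyz}. They construct a modular Soergel functor from this category, with an extra equivariance at infinity to account for $\Omega$, and \S\S\ref{ss:lift}--\ref{ss:V} are an elementary version of their construction. Their theorem describes the Hecke $\infty$-categories of centrally extended loop groups, for $\ell \neq 2$, by bimodules for the extended torus. To reach Theorem~\ref{thm:tilt} from it one would still have to treat $\ell=2$ and to remove the central direction, after which $W$ no longer acts faithfully.

In the Betti setting, Eberhardt and Eteve~\cite{ee} describe tilting sheaves for Kac--Moody groups. Dhillon and Taylor~\cite{dt} prove an integral form of Bezrukavnikov's equivalence, building on a monodromic version of~\cite{ab}.

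Our main simplification is to use loop rotation in place of both the central extension and the central sheaves. That loop rotation corresponds to the action of $\sigma$ is shown in~\cite[Section~10]{br2}; here this is the starting point. Proposition~\ref{prop:forget} is a variant of the comparison with Abe's category~\cite{abe} in~\cite[Section~3]{br2}, and the d\'evissage of~\S\ref{ss:ff} is in the spirit of~\cite{bbm}. The passage to the regular quotient uses localization in codimension one, as in~\cite{ajs,taylor}. The two local computations it requires go back to~\cite{bfm} and~\cite{kk}, and we include their proofs.

\subsection{Contents}

Section~\ref{sec:rep} treats the coherent side and Section~\ref{sec:whit} the constructible side. Theorems~\ref{thm:tilt}, \ref{thm:quot} and~\ref{thm:central} are proved in Sections~\ref{sec:tilt}, \ref{sec:quot} and~\ref{sec:central} respectively.

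\subsection{Notation and conventions}

We set $X=X_*(T)=X^*(T^\vee)$ and let $\fR \subset X$ be the set of roots of $G^\vee$. We write $t_\lambda \in W=\Wf \ltimes X$ and $e^\lambda \in R$ for the elements attached to $\lambda \in X$. Recall that $\Omega \cong X/\Z\fR$. The ring $R$ is a power series ring, with maximal ideal $\fm$ and fraction field $Q$, in which the $e^\lambda$ are pairwise distinct. The group $W$ acts on $R$ through $\Wf$. For an $R$-bimodule $M$, the words ``finitely generated'', ``free'' and ``torsion-free'', and the notation $M_Q=M \otimes_R Q$, refer to the \emph{right} action.

\section{Representations of the regular centralizer}
\label{sec:rep}

In this section we embed $\SRep$ in a category of bimodules.

\subsection{Bimodules with an automorphism}
\label{ss:B}

For $\alpha \in \fR$ set $a_\alpha=e^\alpha-1$. Write $\alpha=m\lambda$ with $\lambda$ primitive. By (A2), $m$ is prime to $\ell$, so $a_\alpha$ is a unit multiple of the coordinate $e^\lambda-1$. Hence $a_\alpha$ is prime, and it divides $a_\beta$ only if $\beta=\pm\alpha$. By (A1) there is $\varpi \in X$ with $\varpi-s_\alpha\varpi=\alpha$. Hence the elements $x-s_\alpha(x)$, for $x \in R$, generate the ideal $(a_\alpha)$, and $(1,e^\varpi)$ is a basis of $R$ over $R^{s_\alpha}$. If $s \in S$ has image $s_\alpha$ in $\Wf$ we write $a_s$ for $a_\alpha$, which is well defined up to a unit.

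Let $\sfB$ be the category of finitely generated $R$-bimodules (over $\bk$) equipped with an automorphism $\phi$. It is monoidal for $\otimes_R$. For $w=vt_\lambda$ with $v \in \Wf$, let $M_w \in \sfB$ be the free right module on a generator $1_w$, with
\begin{equation}
\label{eqn:Mw}
x \cdot 1_w = 1_w \cdot v^{-1}(x), \qquad \phi(1_w)=1_w \cdot e^\lambda.
\end{equation}
Then $M_w \otimes_R M_y \cong M_{wy}$, and $\Hom_\sfB(M_w,M_y)$ is $R$ if $w=y$ and $0$ otherwise. For $s \in S$ we set
\[
B_s=\{1_e x+1_s y \mid x \equiv y \bmod a_s\} \subset M_e \oplus M_s.
\]

\begin{lem}
\label{lem:rank1}
Suppose that $N \in \sfB$ fits into exact sequences
\[
0 \to M_s \to N \xrightarrow{f} M_e \to 0, \qquad 0 \to M_e \xrightarrow{i} N \xrightarrow{f'} M_s \to 0,
\]
and that $d=f \circ i \in R$ is not a unit. Then $N \cong B_s$.
\end{lem}

\begin{proof}
A common subquotient of $M_e$ and $M_s$ is killed by every $x-s(x)$, hence by $a_s$. In particular $\ker f \cap \ker f'=0$. By Goursat's lemma, $N$ is then the fiber product of $M_e$ and $M_s$ over the common quotient $M_e/f(\ker f')=R/(d)$. So $d$ divides the prime $a_s$, and $(d)=(a_s)$. After rescaling $1_s$ by a unit we may assume that it maps to $1$ in $R/(a_s)$, and the fiber product is then $B_s$.
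\end{proof}

\subsection{The regular centralizer}
\label{ss:J}

We use two facts about $G^\vee$. Each geometric fiber of $\chi$ contains exactly one regular conjugacy class~\cite[\S 4.14]{humphreys}. Under (A1) and (A2), the group scheme $\Zu$ is smooth (this is due to Cotner; see~\cite[\S 2.2]{brr}).

\begin{lem}
\label{lem:conj}
The group scheme $J$ is smooth over $A$. Let $R'$ be a strictly henselian local ring over $A$, and let $g \in G^\vee(R')$ be regular at the closed point, with $\chi(g)=\chi(\sigma)$. Then $g$ is $G^\vee(R')$-conjugate to $\sigma$.
\end{lem}

\begin{proof}
Consider the differential at $(1,\su)$ of the conjugation map $G^\vee \times \Sigma \to G^\vee$. Since $\Zu$ is smooth, its image contains the tangent space to the orbit, which has codimension $\dim T$ and is killed by $d\chi$. It also contains the tangent space to $\Sigma$, on which $d\chi$ is injective. So the differential is surjective, and the map is smooth on $G^\vee \times \Sigma'$ for some neighborhood $\Sigma'$ of $\su$. Its fiber over $g$ is the scheme of elements conjugating $\sigma$ to $g$. This scheme is smooth with nonempty closed fiber, so it has an $R'$-point. The fiber over $\sigma$ is $J$.
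\end{proof}

Let $\tau \in T^\vee(R)$ be the tautological point, so that $\lambda(\tau)=e^\lambda$. As the $e^\lambda$ are distinct, the powers of $\tau$ are dense in $T^\vee_Q$.

\begin{lem}
\label{lem:kappa}
There is a unique homomorphism $\kappa : J_R \to T^\vee_R$ with $\kappa(\sigma)=\tau$. It is an isomorphism over $Q$.
\end{lem}

\begin{proof}
Choose a Borel subgroup $B^\vee \supset T^\vee$ and a regular unipotent $u \in B^\vee(\bk)$. By Lemma~\ref{lem:conj} we can identify $(J_R,\sigma)$ with the centralizer of $g=\tau u$ and its section $g$. Over $Q$ the element $g$ is $B^\vee$-conjugate to $\tau$, so its centralizer is a maximal torus of $B^\vee_Q$ in which the powers of $g$ are dense. By flatness $J_R \subset B^\vee_R$, and we let $\kappa$ be the projection to $T^\vee_R$. Uniqueness follows from density and flatness.
\end{proof}

For $v \in \Wf$, let $\scM_v \in \RepI$ be the bimodule underlying $M_v$ with the trivial action of $J$. Let $\scM_{t_\lambda}$ be $R$ with the action $\lambda \circ \kappa$, and set $\scM_{vt_\lambda}=\scM_v \otimes_R \scM_{t_\lambda}$. For $s \in S \cap \Wf$, let $\scB_s=R \otimes_{R^s} R$ with the trivial action. Any other $s \in S$ can be written $ws'w^{-1}$ with $s' \in S \cap \Wf$, and one sets $\scB_s=\scM_w \otimes_R \scB_{s'} \otimes_R \scM_{w^{-1}}$. These are the objects of~\cite{br2}, since the homomorphism $J_R \to T^\vee_R$ used there also sends $\sigma$ to $\tau$.

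\begin{prop}
\label{prop:forget}
Let $\RepI \to \sfB$ be the monoidal functor which remembers only the action of $\sigma \in J(A)$.
\begin{enumerate}
\item For $M \in \RepI$ we have $M_Q=\bigoplus_{w \in W} M_Q^w$, where $M_Q^w$ is the space of vectors satisfying the relations~\eqref{eqn:Mw}.
\item The functor is fully faithful on torsion-free objects, in particular on $\SRep$.
\item It sends $\scM_w$ to $M_w$ and $\scB_s$ to $B_s$.
\end{enumerate}
\end{prop}

\begin{proof}
By Galois theory $R \otimes_A Q=\prod_{\Wf} Q$, and $J_Q \cong T_Q^\vee$. This gives (1), with $J_Q$ acting on $M_Q^{vt_\lambda}$ by $\lambda$. A morphism $M \to N$ in $\sfB$ preserves these decompositions, so it is $J$-equivariant over $Q$. If $N$ is torsion-free then so is $N \otimes_R \scO(J_R)$, and the morphism is $J$-equivariant. This gives (2).

In (3) the case of $\scM_w$ is clear. For $s \in S \cap \Wf$, the map $x \otimes y \mapsto x(1_e+1_s)y$ takes the basis $(1 \otimes 1,e^\varpi \otimes 1)$ of $\scB_s$ to a basis of $B_s$. The other cases follow, since $M_w \otimes_R B_{s'} \otimes_R M_{w^{-1}} \cong B_s$ when $s=ws'w^{-1}$.
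\end{proof}

\section{Constructible sheaves and the Whittaker category}
\label{sec:whit}

In this section we construct a monoidal functor from $\sfT^\wedge$ to $\sfB$.

\subsection{The completed category}
\label{ss:completed}

The following properties are standard. See~\cite[\S 4.3 and Appendix~A]{by}, and~\cite[Sections~2--7]{br1} for modular coefficients. (The statements on convolution are written there for the finite flag variety; their proofs use only the Bruhat decomposition.)

\begin{enumerate}
\item[(D1)] $\sfD^\wedge$ is a Krull--Schmidt triangulated category of pro-objects of $\sfD$. Its distinguished triangles are limits of inverse systems of distinguished triangles. Its product is induced by $!$-convolution on $\sfD$, shifted by $r=\dim T$. The left adjoint $\pi_\dag=\pi_![r]$ of $\pi^\dag=\pi^*[r]$ takes $\sfD^\wedge$ to $\sfD_{\Iwu,\Iw}$, and takes $\Delta_w$, $\nabla_w$ to the standard and costandard perverse sheaves $\Delta_w^\Iw$, $\nabla_w^\Iw$.

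\item[(D2)] Fix a generator of $\Z_\ell(1)$. Verdier's monodromy for the two actions of $T$ and for loop rotation $z \mapsto cz$ equips each object with left and right actions of $R$ and an automorphism $\phi$. These commute with all morphisms, and $\phi_{\scF \star \scG}=\phi_\scF \star \phi_\scG$.

\item[(D3)] $\Hom(\Delta_w,\nabla_y[n])$ is free of rank one over $R$ if $w=y$ and $n=0$, and vanishes otherwise. We have $\Delta_\omega=\nabla_\omega$ for $\omega \in \Omega$, the unit is $\Delta_e$, and $\nabla_{w^{-1}}$ is inverse to $\Delta_w$. When lengths add, $\nabla_w \star \nabla_y \cong \nabla_{wy}$.

\item[(D4)] For $s \in S$ there are exact sequences $\Delta_s \hookrightarrow \scT_s \twoheadrightarrow \Delta_e$ and $\nabla_e \hookrightarrow \scT_s \twoheadrightarrow \nabla_s$. The tilting objects are the sums of summands of the \emph{Bott--Samelson objects} $\Delta_\omega \star \scT_{s_1} \star \cdots \star \scT_{s_n}$.
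\end{enumerate}

On the point $\dot{v}z^\lambda \Iwu$, left translation by $t$ agrees with right translation by $v^{-1}(t)$, and rotation by $c$ agrees with right translation by $\lambda(c)$. So for $w=vt_\lambda$ the three monodromies of $\Delta_w$, and those of $\nabla_w$, are related as in~\eqref{eqn:Mw}.

\subsection{An affine generic character}
\label{ss:lift}

Let $\Iwu^- \subset G[\![z^{-1}]\!]$ be the pro-unipotent radical of the opposite Iwahori subgroup. It contains a root subgroup $U_s$ for each $s \in S$, and has $\prod_{s \in S} U_s$ as a natural quotient~\cite[\S 1.2]{hny}. Fix a split form of $(G,B,T)$ over $\Z$, with Lie algebra $\mathfrak{g}$, and generators $\xi_s \in \mathfrak{g}[z^{\pm 1}]$ of the $\Z$-modules $\mathrm{Lie}(U_s)$. They identify each $U_s$ with $\Ga$. Adding the coordinates gives a homomorphism $\psi : \Iwu^- \to \Ga$. Lifts as in the next lemma are studied in~\cite{rostami,dlyz}.

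\begin{lem}
\label{lem:lift}
There is a homomorphism $\omega \mapsto \dot\omega$ from $\Omega$ to $\mathrm{N}_G(T)(\overline{\F}_p[z^{\pm 1}])$ such that $\dot\omega$ lifts $\omega$ and conjugation by $\dot\omega$ preserves $\psi$.
\end{lem}

\begin{proof}
Set $\xi=\sum_s \xi_s$. At $z=1$, its component in each simple factor of $\mathfrak{g}_\C$ is a cyclic element $\xi_0+\sum_i \xi_i$, where the $\xi_i$ belong to the simple roots and $\xi_0$ to the lowest root. By Kostant~\cite[\S\S 6--7]{kostant}, such an element is regular semisimple, and there is an invariant polynomial whose value at $x_0\xi_0+\sum_i x_i\xi_i$ is $x_0\prod_i x_i^{n_i}$, where the $n_i$ are the coefficients of the highest root.

A lift $n \in \mathrm{N}_G(T)(\Z[z^{\pm 1}])$ of $\omega$ permutes the $\xi_s$ up to sign, so $\mathrm{Ad}(n)\xi=\sum_s \epsilon_s\xi_s$ with $\epsilon_s=\pm 1$. By (A1) we can multiply $n$ by an element of $T(\Z)$ so that $\epsilon_s=1$ for $s \in S \cap \Wf$. The invariant polynomials then show that all the signs are $1$. The commutator of two such lifts lies in $T(\Z)$. It is trivial, because at $z=1$ both lifts belong to the centralizer of $\xi$ in $G(\C)$, which is a torus.

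Reduce these lifts modulo $p$. Together with the center of $G(\overline{\F}_p)$ they generate an abelian group which preserves $\psi$ and is an extension of $\Omega$ by this center. By (A1) the center is a torus, so its group of points is divisible and the extension splits.
\end{proof}

We extend $\psi$ to $K=\Iwu^- \rtimes \Omega \subset G(\!(z^{-1})\!)$ by setting $\psi(\dot\omega)=0$.

\subsection{The Whittaker category}
\label{ss:M}

Let $\mathrm{Bun}$ classify $G$-bundles on $\mathbb{P}^1$ trivialized on the formal discs at $0$ and $\infty$. The group $\LG$ acts on it on the left, and $G(\!(z^{-1})\!)$ on the right. The trivial bundle $y_0$ satisfies $gy_0=y_0g$ for $g \in G(\F[z^{\pm 1}])$. Using $\psi$, we set
\[
\cY=\Iwu \backslash (\mathrm{Bun} \times^K \Ga).
\]
By~\cite[\S 1.4]{hny}, $\Omega$ permutes the connected components of $\mathrm{Bun}$ simply transitively, and every point of $\mathrm{Bun}$ lies in $\Iw\dot{w}y_0\Iwu^-$ for some $w \in W$ (Birkhoff decomposition). Thus $\cY$ is a $\Ga$-torsor over the neutral component of $\Iwu \backslash \mathrm{Bun}/\Iwu^-$, hence an algebraic stack locally of finite type. Its points are the $(t\dot{w}y_0,x)$ with $t \in T$, $w \in W$ and $x \in \Ga$. Those with $w \in \Omega$ form the big cell, an open substack $j : T \times \Ga \hookrightarrow \cY$.

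The action of $\LG$ defines convolution products, by the same formulas as on $\tFl$ and $\Fl$. We write $\star$ for the action of $\sfD$ on $D^{\mathrm{b}}_c(\cY)$, and $\star_\Iw$ for convolution of an object of $\sfD_{\Iwu,\Iw}$ or $\sfD_{\Iw,\Iw}$ with a $T$-equivariant complex on $\cY$. Fix a nontrivial Artin--Schreier sheaf $\AS$ on $\Ga$, and consider the $T$-equivariant sheaf $\scW=j_!(\bk_T \boxtimes \AS)$.

\begin{lem}
\label{lem:whit}
The complex $\IC_w \star_\Iw \scW$ is isomorphic to $\scW$ if $w \in \Omega$, and vanishes otherwise. For all $w$ we have $\Delta_w^\Iw \star_\Iw \scW \cong \nabla_w^\Iw \star_\Iw \scW \cong \scW$.
\end{lem}

\begin{proof}
The actions of $\Ga$ and $\LG$ commute, so $\scG=\IC_w \star_\Iw \scW$ is $(\Ga,\AS)$-equivariant. If $y \in W \smallsetminus \Omega$, choose $s \in S$ with $ys<y$. Then $\dot{y}U_s\dot{y}^{-1} \subset \Iwu$, while $\psi$ maps $U_s$ isomorphically to $\Ga$. Hence the orbit map $\Ga \to \cY$ of any point $(t\dot{y}y_0,x)$ is constant. Since $\AS$ is not constant, the stalk of $\scG$ at this point vanishes. So $\scG$ is extended by zero from the big cell, and by equivariance it is the tensor product of $\scW$ with its stalk at $(y_0,0)$.

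If $w \in \Omega$, then $\scG$ is the translate of $\scW$ by $\dot{w}$, which fixes $(y_0,0)$. Otherwise choose $s$ with $sw<w$. Then $\IC_w$, and hence $\scG$, is equivariant for the minimal parahoric subgroup attached to $s$. The stalk at $(y_0,0)$ is then isomorphic to that at $(\dot{s}y_0,0)$, which is zero.

Finally, $\Delta^\Iw_s$ and $\nabla^\Iw_s$ have composition factors $\IC_s$ and $\IC_e$, each occurring once. This proves the last claim for $s \in S$, and a reduced expression gives the general case.
\end{proof}

Let $\sfM \subset D^{\mathrm{b}}_c(\cY)$ be the triangulated subcategory generated by $\scW$. The fully faithful functor $j_!(- \boxtimes \AS)$ identifies $\sfM$ with the category of complexes on $T$ whose cohomology sheaves are unipotent local systems. Monodromy therefore identifies the heart of the ordinary t-structure of $\sfM$ with the category of finite-dimensional $R$-modules, and $\scW$ with $\bk$.

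\begin{lem}
\label{lem:action}
Convolution defines an associative action of $\sfD^\wedge$ on $\sfM$, triangulated in each variable, and $\scF \star \scW \cong (\pi_\dag\scF) \star_\Iw \scW$.
\end{lem}

\begin{proof}
For $\scF \in \sfD$ the isomorphism is the projection formula. With Lemma~\ref{lem:whit} it shows that $\sfD$ preserves $\sfM$. So pro-objects of $\sfD$ act on pro-objects of $\sfM$, and by (D1) the pro-object $\scF \star \scW$ is constant for $\scF \in \sfD^\wedge$.

The lemma now follows from a standard remark. Consider an inverse system of distinguished triangles $M'_n \to M_n \to M''_n \to M'_n[1]$ whose outer terms are isomorphic, as pro-objects, to objects $M'$ and $M''$. Complete the induced morphism $M'' \to M'[1]$ to a distinguished triangle $M' \to M \to M'' \to M'[1]$. For large $n$ the maps $M'_n \to M'$ and $M''_n \to M''$ extend to a morphism of triangles. The five lemma, applied to $\varinjlim_n \Hom(-,N)$ for all $N$, shows that it identifies the limit of our system with this distinguished triangle.
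\end{proof}

\subsection{The functor $\V$}
\label{ss:V}

For $\scF \in \sfD^\wedge$ we set
\[
\V(\scF)=\varprojlim_n \cH^0(\scF \star R/\fm^n).
\]
This is a left $R$-module. The endomorphisms of $R/\fm^n$ make it a bimodule, and $\phi_\scF$ gives it an automorphism. The terms are finite-dimensional, so $\V$ is a cohomological functor.

The two actions of $R$ on $\V(\scF)$ are those induced by the left and right monodromies of $\scF$. Indeed, monodromy commutes with pushforward along equivariant maps, and the map $(g,y) \mapsto gy$ is equivariant for left translations and invariant under $(g,y) \mapsto (gt^{-1},ty)$.

Let $\sfD^- \subset \sfD^\wedge$ consist of the $\scF$ such that $\scF \star \scW$ lives in degrees $\leq 0$. Equivalently, $\scF \star (-)$ is right t-exact, so $\sfD^-$ is a monoidal subcategory. We call $\scF$ \emph{flat} if $\scF \star \scW$ lives in degree $0$, that is, if $\scF \star (-)$ is t-exact. By Lemmas~\ref{lem:whit} and~\ref{lem:action}, $\scF$ is flat whenever $\pi_\dag\scF$ is perverse.

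\begin{prop}
\label{prop:V}
The functor $\V$ restricts to a monoidal functor $\sfD^- \to \sfB$. It sends flat objects to free modules, and distinguished triangles of flat objects to short exact sequences. We have $\V(\Delta_w) \cong \V(\nabla_w) \cong M_w$.
\end{prop}

\begin{proof}
For $\scF \in \sfD^-$, the functor $N \mapsto \cH^0(\scF \star N)$ on finite-dimensional $R$-modules is right exact. Apply the Eilenberg--Watts theorem over each $R/\fm^n$ and pass to the limit. We find that $\V(\scF)$ is finitely generated and that this functor is $\V(\scF) \otimes_R (-)$. Now $M \mapsto M \otimes_R (-)$ is a fully faithful monoidal functor on finitely generated bimodules, since these are $\fm$-adically complete. The isomorphisms
\[
\cH^0((\scF \star \scG) \star N) \cong \cH^0(\scF \star \cH^0(\scG \star N))
\]
therefore give natural isomorphisms $\V(\scF \star \scG) \cong \V(\scF) \otimes_R \V(\scG)$ compatible with associativity. They commute with $\phi$ by (D2).

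If $\scF$ is flat, then $\V(\scF[n])=0$ for $n \neq 0$, and $\V(\scF)$ is free by the local criterion of flatness. Its rank is the dimension of the module $\scF \star \scW$, which is $1$ for $\Delta_w$ and $\nabla_w$. The last assertion then follows from the end of~\S\ref{ss:completed}. In particular $\V$ preserves the unit object.
\end{proof}

\section{Tilting perverse sheaves}
\label{sec:tilt}

We can now prove Theorem~\ref{thm:tilt}.

\subsection{Full faithfulness}
\label{ss:ff}

\begin{prop}
\label{prop:ff}
If $\scF$ has a standard filtration and $\scG$ is tilting, then
\[
\V : \Hom(\scF,\scG) \to \Hom_\sfB(\V(\scF),\V(\scG))
\]
is bijective.
\end{prop}

\begin{proof}
Consider pairs $(\scF,\scG)$ where $\scF$ has a standard filtration and $\scG$ a costandard one, and call the pair \emph{good} if the map is bijective. On such pairs the left side is exact in each variable by (D3), and the right side is left exact. By the snake lemma, goodness is stable under extensions in either variable.

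The pair $(\Delta_e,\nabla_w)$ is good, since both sides are $R \cdot \mathrm{id}$ if $w=e$ and vanish otherwise. Hence $(\Delta_e,\scG)$ is good for every $\scG$ with a costandard filtration.

Next, $\nabla_w \star \scT_s$ has a filtration with subquotients $\nabla_w$ and $\nabla_{ws}$. If $ws>w$ this follows from the second sequence in (D4). If $ws<w$ it follows from the first, since then $\nabla_w \star \Delta_s \cong \nabla_{ws}$. By induction, $\nabla_{w^{-1}} \star \scG$ has a costandard filtration for every Bott--Samelson object $\scG$, so $(\Delta_e,\nabla_{w^{-1}} \star \scG)$ is good. Since $\V$ is monoidal, convolving with the invertible object $\Delta_w$ shows that $(\Delta_w,\scG)$ is good. We conclude by taking extensions in the first variable and summands in the second.
\end{proof}

\subsection{Essential image}

\begin{proof}[Proof of Theorem~\ref{thm:tilt}]
By Propositions~\ref{prop:forget}, \ref{prop:V} and~\ref{prop:ff} we have fully faithful monoidal functors
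\[
\sfT^\wedge \xrightarrow{\ \V\ } \sfB \longleftarrow \SRep.
\]
Both $\Delta_\omega$ and $\scM_\omega$ have image $M_\omega$. The composition $\nabla_e \to \scT_s \to \Delta_e$ is not a unit of $R$, because $\scT_s$ is indecomposable. Applying $\V$ to the sequences of (D4) and using Lemma~\ref{lem:rank1}, we get $\V(\scT_s) \cong B_s$, which is the image of $\scB_s$. Both categories are idempotent complete and generated by these objects, so the two functors have the same essential image.
\end{proof}

\section{The regular quotient}
\label{sec:quot}

In this section we deduce Theorem~\ref{thm:quot} from Theorem~\ref{thm:tilt}. We need some further general properties of completed categories, from~\cite[Sections~2, 4 and~5]{br1}.

\begin{enumerate}
\item[(D5)] The inclusion of $\sfT^\wedge$ extends to a triangulated equivalence $K^{\mathrm{b}}\sfT^\wedge \simto \sfD^\wedge$. The nonpositive part of the perverse t-structure is generated under extensions by the $\Delta_w[n]$ with $n \geq 0$. An object is perverse if its image under $\pi_\dag$ is. The objects supported on the closed stratum $\omega \in \Omega$ form the bounded derived category of finitely generated $R$-modules, with $\Delta_\omega$ and $\pi^\dag\IC_\omega$ corresponding to $R$ and $\bk$.

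\item[(D6)] For $\scF \in \sfP^\wedge$, the quotient $\scF/\scF\fm^n$ belongs to $\sfP$. The functor $\pi^\dag$ identifies $\sfP_{\Iwu,\Iw}$, resp.~$\sfP_{\Iw,\Iw}$, with the full subcategory of $\sfP$ where $\fm$ acts by zero on the right, resp.~on both sides.
\end{enumerate}
By (D5) we have $\sfP^\wedge \subset \sfD^-$, so $\V$ is right exact on $\sfP^\wedge$. By (D6) and adjunction, $\scF/\scF\fm=\pi^\dag\pi_\dag\scF$ when $\pi_\dag\scF$ is perverse.

\subsection{Definition of the functor}

Represent $\scF \in \sfD^\wedge$ by a complex $\scT^\bullet$ of tilting objects. Its stupid truncation $\scF'=\scT^{\geq 0}$ comes with morphisms
\begin{equation}
\label{eqn:roof}
\scT^0 \longleftarrow \scF' \longrightarrow \scF.
\end{equation}
The functor $\V$ is cohomological and kills nonzero shifts of tilting objects. So the first morphism identifies $\V(\scF')$ with the $0$-cocycles of $\V(\scT^\bullet)$, and the second identifies $\V(\scF)$ with their quotient $H^0(\V(\scT^\bullet))$. By Theorem~\ref{thm:tilt}, $\V(\scT^\bullet)$ is a complex in $\RepI$. Hence $\V$ lifts to a cohomological functor
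\[
\Phi : \sfD^\wedge \to \RepI.
\]
By Proposition~\ref{prop:forget} we have $\Phi(\Delta_w) \cong \scM_w$.

\subsection{Monoidality and exactness}

\begin{lem}
\label{lem:monoidal}
If $\scF \in \sfP^\wedge$, then $\scF'$ is perverse and flat. For $\scF,\scG \in \sfP^\wedge$, the isomorphism $\Phi(\scF) \otimes_R \Phi(\scG) \cong \Phi(\scF \star \scG)$ of Proposition~\ref{prop:V} is $J$-equivariant.
\end{lem}

\begin{proof}
Clearly $\scF'$ and $\scF' \star \scW$ live in degrees $\geq 0$. The triangle $\scT^{<0}[-1] \to \scF' \to \scF$ shows that they live in degrees $\leq 0$. In the same way, the cone $\scT^{\geq 1}[1]$ of $\scF' \to \scT^0$ is flat. Thus $\Phi(\scF') \to \Phi(\scT^0)$ is a split injection of free right modules, and similarly for $\scG$. The tensor product of these two maps is therefore injective.

Equivariance holds for pairs of tilting objects. By naturality and this injectivity it holds for $(\scF',\scG')$. It then holds for $(\scF,\scG)$, because $\Phi(\scF') \otimes_R \Phi(\scG')$ surjects onto $\Phi(\scF) \otimes_R \Phi(\scG)$.
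\end{proof}

\begin{lem}
\label{lem:exact}
The functor $\Phi$ induces an exact, faithful, monoidal functor $\sfP^0 \to \RepO$.
\end{lem}

\begin{proof}
The complex $\pi_\dag\pi^\dag\IC_w$ is an iterated extension of shifts of $\IC_w$. So for $w \notin \Omega$ the object $\pi^\dag\IC_w$ acts by zero on $\sfM$. For $\omega \in \Omega$, the object $\pi^\dag\IC_\omega$ is represented by the Koszul complex of $\Delta_\omega$ on a system of coordinates of $R$. Hence $\Phi(\pi^\dag\IC_\omega[n])$ has dimension $1$ for $n=0$ and vanishes otherwise.

It follows that $\Phi(\scF)=\Phi({}^{\mathrm{p}}\cH^0\scF)$ for $\scF \in \sfD$, and that $\Phi$ induces an exact functor $\sfP^0 \to \RepO$ which kills no simple object. Monoidality now follows from Lemma~\ref{lem:monoidal}.
\end{proof}

\subsection{Endomorphisms of the forgetful functor}

This subsection is purely algebraic. Using $\kappa$ we view $\scO(J_R)$ as a subring of $Q[X]=\bigoplus_\lambda t_\lambda Q$. We view $R \otimes_A R$ as a ring of functions $\Wf \to R$, with $x \otimes y$ giving $v \mapsto v^{-1}(x)y$. Since $A$ and $R$ are regular, $R$ is free over $A$, so $R \otimes_A R$ is free over $R$.

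\begin{lem}
\label{lem:codim1}
Let $\fp \subset R$ be a prime of height one. If $\fp=(a_\alpha)$, then:
\begin{enumerate}
\item $\scO(J_{R_\fp})$ is generated over $R_\fp$ by the $t_\lambda$ and $(1-t_\alpha)a_\alpha^{-1}$;
\item $R \otimes_A R_\fp$ consists of the functions $g : \Wf \to R_\fp$ with $g(vs_\alpha) \equiv g(v) \bmod a_\alpha$ for all $v$.
\end{enumerate}
If $\fp$ contains no $a_\alpha$, the same holds without the last generator and without the congruences.
\end{lem}

\begin{proof}
We treat the case $\fp=(a_\alpha)$. In the other case, replace $\tau x_\alpha(1)$ by $\tau$, $T^\vee U_\alpha$ by $T^\vee$ and $\langle s_\alpha \rangle$ by the trivial group. Let $\bar\tau$ be $\tau$ modulo $\fp$. By~\S\ref{ss:B}, the roots that are trivial on $\bar\tau$ are $\pm\alpha$.

(1) By faithful flatness we may work over the strict henselization of $R_\fp$. Let $x_\alpha : \Ga \simto U_\alpha \subset G^\vee$ be the root subgroup. The element $\tau x_\alpha(1)$ is regular at the closed point, by its Jordan decomposition. So Lemma~\ref{lem:conj} identifies $J$ with its centralizer. The intersection of this centralizer with $T^\vee U_\alpha$ is
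\[
L=\{h\,x_\alpha(y) \mid y(1-e^{-\alpha})=1-\alpha(h)^{-1}\}.
\]
Generically $L$ is a torus of dimension $r$, so it has the same generic fiber as $J$. As $J$ is flat, $L=J$. The projection $L \to T^\vee$ sends $\tau x_\alpha(1)$ to $\tau$, so it is $\kappa$ by density. Now (1) can be read off from the equation of $L$.

(2) By (A1) and Steinberg's connectedness theorem~\cite[\S 2.11]{humphreys}, the stabilizer of $\bar\tau$ in $\Wf$ is $\langle s_\alpha \rangle$. Restriction to a coset $v\langle s_\alpha \rangle$ maps $R \otimes_A R_\fp$ onto the local ring of pairs congruent modulo $a_\alpha$, as one sees using $1 \otimes 1$ and $e^{v\varpi} \otimes 1$. Distinct cosets give distinct maximal ideals of $R \otimes_A R_\fp$, because the points $v(\bar\tau)$ are distinct. The Chinese remainder theorem gives (2).
\end{proof}

\begin{prop}
\label{prop:hartogs}
Let $f : W \to R$ be a function. Suppose that every $N \in \SRep$ is preserved by the operator on $N_Q$ which is right multiplication by $f(w)$ on $N_Q^w$. Then the forgetful functor from $\RepI$ to vector spaces has an endomorphism which acts on each $\scM_w$ by $f(w)$.
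\end{prop}

\begin{proof}
Let $Q[W]=\bigoplus_w wQ$ be the twisted group ring, in which $xw=w \cdot w^{-1}(x)$. Extend $f$ to a right $Q$-linear map $Q[W] \to Q$. Given $N \in \SRep$, an element $n=\sum_w n_w$ of $N$ and a right $R$-linear form $\eta$ on $N$, we have the matrix coefficient $\sum_w w\,\eta(n_w)$. Let $C \subset Q[W]$ be the set of all matrix coefficients. The hypothesis implies that $f(C) \subset R$.

The set $C$ is a ring. Indeed, sums come from direct sums, and the product of the coefficients of $(n,\eta)$ and $(n',\eta')$ is the coefficient of $n \otimes n'$ and the form $x \otimes x' \mapsto \eta'(\eta(x)x')$. The objects $\scM_\omega$ show that $C \supset \omega R$. The vector $1_e+1_s$ of $\scB_s$ shows that $C$ contains $s$ and $(1-s)a_s^{-1}$. So $C$ contains $W$. The reflections $s_\alpha$ and $s_\alpha t_\alpha$ are conjugate to elements of $S$, so $C$ also contains $(1-s_\alpha)a_\alpha^{-1}$ and
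\[
(1-s_\alpha)a_\alpha^{-1}+s_\alpha(1-s_\alpha t_\alpha)a_\alpha^{-1}=(1-t_\alpha)a_\alpha^{-1}.
\]

For $h \in \scO(J_R)$, define $g_h : \Wf \to Q$ by $g_h(v)=f(vh)$. Let $\fp$ have height one. By Lemma~\ref{lem:codim1}(1) we have $h \in CR_\fp$. Hence $g_h(v)$ lies in $R_\fp$, and so does
\[
(g_h(v)-g_h(vs_\alpha))a_\alpha^{-1}=f\bigl(v(1-s_\alpha)a_\alpha^{-1}h\bigr).
\]
By Lemma~\ref{lem:codim1}(2), $g_h \in R \otimes_A R_\fp$. This holds for all $\fp$, and $R \otimes_A R$ is free over the normal ring $R$, so $g_h \in R \otimes_A R$.

For $M \in \RepI$, compose the coaction $M \to M \otimes_R \scO(J_R)$ with $m \otimes h \mapsto g_h \cdot m$. This map is natural in $M$. On $\scM_{vt_\lambda}$ it is multiplication by $g_{t_\lambda}(v)=f(vt_\lambda)$.
\end{proof}

\subsection{Full faithfulness and essential surjectivity}

\begin{prop}
\label{prop:sub}
For $\scF \in \sfP^0$, every subobject of $\Phi(\scF)$ is the image of a subobject of $\scF$.
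\end{prop}

\begin{proof}
View $\V$ as an exact faithful functor from $\sfP^0$ to finite-dimensional vector spaces. By Tannakian reconstruction~\cite[Theorem~1.10.1]{egno}, it identifies $\sfP^0$ with the category of finite-dimensional continuous $\mathrm{End}(\V)$-modules. It therefore suffices to show that every $\theta \in \mathrm{End}(\V)$ preserves the subobjects of $\Phi(\scF)$.

For $\scG \in \sfP^\wedge$ we have $\V(\scG)=\varprojlim \V(\scG/\scG\fm^n)$ by right exactness. So $\theta$ extends to an endomorphism of $\V$ on $\sfP^\wedge$. It commutes with monodromy, hence acts on $\V(\Delta_w)$ by some $f(w) \in R$. If $\scT$ is tilting, Proposition~\ref{prop:ff} shows that $\V(\scT)^w_Q$ is spanned by the images of morphisms $\Delta_w \to \scT$. Thus $\theta$ acts on $\V(\scT)_Q^w$ by $f(w)$.

By Theorem~\ref{thm:tilt}, Proposition~\ref{prop:hartogs} applies to $f$, and gives an endomorphism $\theta'$ of the forgetful functor. It agrees with $\theta$ on standard objects, hence on tilting objects, hence on all of $\sfP^\wedge$ by~\eqref{eqn:roof}. Being natural, $\theta'$ preserves subobjects.
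\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quot}]
Applying Proposition~\ref{prop:sub} to the graph of a morphism $\Phi(\scF) \to \Phi(\scG)$ shows that the functor of Lemma~\ref{lem:exact} is full. The proposition also shows that its essential image is closed under subquotients. This image contains $\scM_w/\scM_w\fm^n=\Phi(\Delta_w/\Delta_w\fm^n)$.

Let $M \in \RepO$. The coaction embeds $M$ in $M \otimes_A \scO(J)$, which is a quotient of a torsion-free representation $(R \otimes_A R)^d \otimes_A \scO(J)$. Every representation is the union of its finitely generated subrepresentations, so $M$ is a quotient of a torsion-free $N \in \RepI$. By Proposition~\ref{prop:forget}, clearing denominators embeds $N$ in a finite sum $N'$ of objects $\scM_w$. By the Artin--Rees lemma, $N \cap N'\fm^n$ maps to zero in $M$ for large $n$. So $M$ is a subquotient of $N'/N'\fm^n$, and the functor is essentially surjective.

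Finally, $\sfP_{\Iw,\Iw}$ is closed under subquotients in $\sfP$, so $\sfP^0_{\Iw,\Iw}$ is a full subcategory of $\sfP^0$. By (D6) it consists of the objects killed by $\fm$ on both sides, since such an object $\scF$ is isomorphic in $\sfP^0$ to $\scF/(\fm\scF+\scF\fm)$. The objects of $\RepO$ with this property form $\Rep(\Zu)$.
\end{proof}

\subsection{The case of the finite flag variety}

Recall that $\pi_\dag\scT_{w_\circ}$ is the projective cover of $\IC_e$ among Bruhat-constructible perverse sheaves on $G/B$, and that each $\Delta_v$ ($v \in \Wf$) occurs once in $\scT_{w_\circ}$; see~\cite[Lemma~6.9 and \S 9.1]{br1}.

\begin{prop}
\label{prop:finite}
We have $\Phi(\scT_{w_\circ}) \cong R \otimes_A R$, and $\Phi \cong \Hom(\scT_{w_\circ},-)$ on objects of $\sfP$ supported over $G/B$. The action of $J$ is trivial in both cases.
\end{prop}

\begin{proof}
The group $J$ acts trivially on $\scB_s$ for $s \in S \cap \Wf$, hence on the image of any object supported over $G/B$. Choose $x \in \Phi(\scT_{w_\circ})$ with nonzero image in $\Phi(\pi^\dag\IC_e)$. Evaluation at $x$ is a morphism of exact functors $\Hom(\scT_{w_\circ},-) \to \Phi$ on our subcategory. It is bijective on simple objects, hence on all objects.

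The perverse sheaf $\scT_{w_\circ}/\scT_{w_\circ}\fm$ has simple head $\pi^\dag\IC_e$. By Proposition~\ref{prop:sub}, its image under $\Phi$ is generated by $x$. By Nakayama's lemma, $x$ defines a surjection $R \otimes_A R \to \Phi(\scT_{w_\circ})$. Both sides are free of rank $\#\Wf$, so it is bijective.
\end{proof}

\section{Compatibility with central sheaves}
\label{sec:central}

It remains to prove Theorem~\ref{thm:central}.

\subsection{Central sheaves}
\label{ss:Z}

The functor $\scZ$ is defined by nearby cycles~\cite{gaitsgory}. The class of $\scZ(V)$ in the Grothendieck group is $\sum_\lambda \dim(V_\lambda)[\Delta^\Iw_{t_\lambda}]$, and its monodromy automorphism is $\phi$; see~\cite[Theorem~4 and \S 5.2]{ab} and~\cite{ar}.

The functor $\scZ^\wedge$ is obtained in the same way, replacing $\Fl$ by $\tFl$ and $\IC_e$ by $\Delta_e$. See~\cite[\S 3.5]{be}, and~\cite[\S 7.4]{br2} for coefficients in $\bk$. Gaitsgory's arguments carry over because nearby cycles of unipotently monodromic complexes commute with $!$-pushforward along a $T$-torsor. (It suffices to check this on pullbacks, where it is the projection formula.) We use only the following outcome. The functor $\scZ^\wedge$ is exact and monoidal, and $\pi_\dag\scZ^\wedge \cong \scZ$ compatibly with products. It is also central. In particular there are natural isomorphisms
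\[
\gamma_{V,\scF} : \scZ^\wedge(V) \star \scF \simto \scF \star \scZ^\wedge(V),
\]
which give the identity for $\scF=\Delta_e$, and are induced by the flip of $V \otimes V'$ for $\scF=\scZ^\wedge(V')$.

\begin{lem}
\label{lem:E}
The functor $E=\Phi \circ \scZ^\wedge$ is an exact monoidal functor from $\Rep(G^\vee)$ to representations of $J_R$ on free $R$-modules. We have $E(V)_Q=\bigoplus_\lambda E(V)^\lambda$, where $E(V)^\lambda=E(V)_Q^{t_\lambda}$ has dimension $\dim V_\lambda$ and is spanned by the images of morphisms $\Delta_{t_\lambda} \to \scZ^\wedge(V)$.
\end{lem}

\begin{proof}
The objects $\scZ^\wedge(V)$ are perverse and flat, so $E$ is exact and monoidal with free values. For $\scF \in \sfD^\wedge$, the number $\sum_n (-1)^n \dim \Phi(\scF[n])_Q^w$ is the coefficient of $[\Delta_w^\Iw]$ in $[\pi_\dag\scF]$, since both are additive and they agree on standard objects. This gives the decomposition and the dimensions. Only translations occur, so the two actions of $R$ on $E(V)$ agree. Finally, $\Hom(\Delta_w,\scF) \otimes_R Q \to \Phi(\scF)^w_Q$ is a morphism of cohomological functors. It is bijective on shifts of tilting objects by Proposition~\ref{prop:ff}, hence for all $\scF$.
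\end{proof}

\subsection{Commutativity constraints}

For a power $q>1$ of $p$, let $[q]$ be the automorphism $e^\lambda \mapsto e^{q\lambda}$ of $R$.

\begin{lem}
\label{lem:fixed}
An element $x \in R$ fixed by $[q]$ belongs to $\bk$.
\end{lem}

\begin{proof}
Suppose not. Taking $\ell$-th roots as often as possible, we may assume that $dx \neq 0$. Use the coordinates $y_i=e^{\lambda_i}-1$, where $(\lambda_i)$ is a basis of $X$. Let $d$ be the least degree occurring in the derivatives $\partial_i x$, and let $x_i$ be the part of degree $d$ of $\partial_i x$. Some power of $q$ has the form $1+c\ell^k$ with $c$ prime to $\ell$ and $\ell^k>d$. It sends $y_i$ to $y_i+c(1+y_i)y_i^{\ell^k}$ modulo $\fm^{2\ell^k}$. Taylor's formula in degree $\ell^k+d$ gives $\sum_i y_i^{\ell^k}x_i=0$. Since $\ell^k>d$, distinct summands have no monomial in common. So every $x_i$ vanishes, a contradiction.
\end{proof}

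The connected components of $\tFl$ grade $\sfD^\wedge$ by $\Omega$. We may therefore multiply the monoidal constraint of $\Phi$ by any bicharacter $\Omega \times \Omega \to \bk^\times$, without affecting Theorems~\ref{thm:tilt} and~\ref{thm:quot}.

\begin{prop}
\label{prop:sym}
After such a normalization, $E$ is a symmetric monoidal functor.
\end{prop}

\begin{proof}
Let $c$ be the automorphism of $E(V) \otimes_R E(V')$ given by the image of the flip of $V \otimes V'$, followed by the flip of $R$-modules. We must make $c$ trivial.

\emph{Step 1: $c$ is given by a bicharacter.} If $\scF \in \sfP^\wedge$ and the two actions of $R$ on $\V(\scF)$ agree, then $\V(\gamma_{V,\scF})$ followed by the flip is an automorphism $c_\scF$ of $E(V) \otimes_R \V(\scF)$, natural in $\scF$. For $\scF=\Delta_{t_\mu}$ it amounts to an automorphism $\beta_\mu(V)$ of $E(V)$ in $\sfB$. By naturality and Lemma~\ref{lem:E}, $c$ acts on $E(V)^\lambda \otimes E(V')^\mu$ as $\beta_\mu(V) \otimes 1$. Exchanging $V$ and $V'$, we see that it also acts as $1 \otimes \beta_\lambda(V')^{-1}$. So it acts by a scalar $b(\lambda,\mu)$ which does not depend on $V$ or $V'$. This scalar is an eigenvalue of an automorphism of a free $R$-module, so it lies in $R^\times$. By the axioms of a symmetry, $b$ is bimultiplicative and $b(\lambda,\mu)b(\mu,\lambda)=1$.

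\emph{Step 2: $b$ has values in $\bk^\times$.} The scalar $b(\lambda,\mu)$ is determined by the Satake category, the monoidal functor $\scZ^\wedge$, the action on $\sfM$, and the isomorphism classes of $\Delta_{t_\lambda}$ and $\Delta_{t_\mu}$. All the spaces and maps used to construct these are defined over a finite field $\F_q$, as are $\AS$ and the lifts $\dot\omega$. So the automorphism $x \mapsto x^q$ of $\F$ preserves these data by transport of structure. It acts on $\Z_\ell(1)$ by $q$, hence twists monodromy by $[q]^{\pm 1}$. Therefore $b(\lambda,\mu)$ is fixed by $[q]$, and Lemma~\ref{lem:fixed} applies.

\emph{Step 3: $b$ factors through $\Omega \times \Omega$.} The automorphism $c_\scF$ is trivial for $\Delta_e$, hence for its quotient $\pi^\dag\IC_e$. Let $\mu \in \Z\fR$. The object $\Delta_{t_\mu}/\Delta_{t_\mu}\fm$ lives on the neutral component and its image under $\V$ is $\bk$, so it has $\pi^\dag\IC_e$ as a subquotient with the same image. By naturality $\beta_\mu(V) \equiv 1 \bmod \fm$. Hence $b(\lambda,\mu) \equiv 1 \bmod \fm$, and $b(\lambda,\mu)=1$ by Step~2.

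\emph{Step 4: $b$ is alternating.} Let $V$ be simple with highest weight $\lambda$. The image of $1-\mathrm{flip}$ on $V \otimes V$ does not have the weight $2\lambda$. By Lemma~\ref{lem:E}, $E(\mathrm{flip})$ is then trivial on the line $E(V)^\lambda \otimes E(V)^\lambda$, so $b(\lambda,\lambda)=1$. Every class in $\Omega$ contains a dominant weight.

Now write $\Omega$ as a product of cyclic groups with generators $\omega_i$. Define a bicharacter $b'$ by $b'(\omega_i,\omega_j)=b(\omega_i,\omega_j)$ for $i<j$, and $b'(\omega_i,\omega_j)=1$ otherwise. Then $b(\lambda,\mu)=b'(\lambda,\mu)/b'(\mu,\lambda)$. Multiplying the constraint $\Phi(\scF) \otimes_R \Phi(\scG) \to \Phi(\scF \star \scG)$ by $(b')^{-1}$ makes $c$ trivial.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
By Proposition~\ref{prop:sym}, $E$ is a fiber functor over $R$. Fiber functors correspond to $G^\vee$-torsors~\cite[Theorem~3.2]{dm}, and these are trivial over $R$. So $E(V) \cong V \otimes_\bk R$ monoidally, with $J_R$ acting through a homomorphism $\rho : J_R \to G^\vee_R$. By Lemma~\ref{lem:E}, $g=\rho(\sigma)$ has the same trace as $\tau$ on every $V$. Since characters span the invariant functions on $G^\vee$, we get $\chi(g)=\chi(\sigma)$.

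Denote reduction modulo $\fm$ by a bar. We have $\scZ^\wedge(V)/\scZ^\wedge(V)\fm=\pi^\dag\scZ(V)$, so $\Psi \circ \scZ \cong \bar\rho^*$ as monoidal functors, with monodromy acting as $\bar{g}$. The exact monoidal functor $\Theta=\Psi \circ \Phi_{\Iw,\Iw}^{-1}$ is therefore symmetric on restrictions of $G^\vee$-modules. Every representation of $\Zu$ is a subquotient of such a restriction, so $\Theta$ is symmetric. Hence $\Theta \cong f^*$ for an endomorphism $f$ of $\Zu$. The monoidal isomorphism $\Theta \circ \mathrm{Res} \cong \bar\rho^*$ is given by some $h \in G^\vee(\bk)$ with $\bar\rho(x)=hf(x)h^{-1}$. Comparing monodromies gives $\bar{g}=h\su h^{-1}$.

In particular $\bar{g}$ is regular. By Lemma~\ref{lem:conj} we can change the trivialization of $E$ so that $g=\sigma$. The powers of $\sigma$ are dense in $J_Q$ and $J$ is flat, so $\rho$ is then the inclusion. Now $\bar{g}=\su$ forces $h \in \Zu$, so $f$ is inner and $\Psi \cong \Phi_{\Iw,\Iw}$. Moreover $E(V)$ is $V \otimes_\bk R$ with the natural action of $J$, and the last assertion follows from Lemma~\ref{lem:monoidal} and Proposition~\ref{prop:finite}.
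\end{proof}

\end{document}
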